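\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\opt}{opt}

\title{The Sharp Asymptotic Size of Well-Separated Pair\\ Decompositions for Unit-Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for all $0<\eps\le 1/4$ and $n\ge\eps^{-2}$, the worst-case size of a smallest
$(1/\eps)$-well-separated pair decomposition of a connected Euclidean-weighted unit-disk graph on $n$ vertices is
\[
\frac{2\pi}{\sqrt3}\,n\eps^{-2}\ln\min\{1/\eps,\ \eps\sqrt n\}\ \pm\ O(n\eps^{-2}).
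\]
De Berg, Gudmundsson and Wong recently found the order of magnitude for large~$n$. We obtain the leading
constant and the whole range of~$n$, and we construct the decomposition within their time bound.
We also give a polynomial-time algorithm that, on every such graph, exceeds the minimum number of pairs by only
$O(n\eps^{-2}\log\log(1/\eps))$.
\end{abstract}

\section{Introduction}

\subparagraph{Background.}
Two disjoint subsets $A,B$ of a finite metric space $(V,d)$ are \emph{$(1/\eps)$-well-separated} if both have
diameter at most $\eps\, d(A,B)$, where $d(A,B)$ is the least distance between a point of $A$ and a point of~$B$.
The pair $(A,B)$ \emph{covers} $\{u,v\}$ if one of $u,v$ is in $A$ and the other is in~$B$.
A \emph{$(1/\eps)$-well-separated pair decomposition}, or \emph{$(1/\eps)$-WSPD}, is a family of such pairs that covers
every two distinct points. Its \emph{size} is the number of pairs. The notion is due to Callahan and
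Kosaraju~\cite{CK}, whose construction has size $O(n\eps^{-2})$ for $n$ points in the Euclidean plane.

The \emph{unit-disk graph} of a planar point set has an edge $uv$, of weight equal to the Euclidean distance $|uv|$,
whenever $|uv|\le1$. We consider its shortest-path metric. Gao and Zhang~\cite{GZ} gave a WSPD of size
$O(n\eps^{-4}\log n)$ for this metric, and Har-Peled, Raichel and Robson~\cite{HRR} lowered the bound to
$O(n\eps^{-2}\log n)$. The factor $\log n$ was recently removed by Gao~\cite{Gao} and by de Berg, Gudmundsson and
Wong~\cite{BGW}. The latter authors construct $O(n\eps^{-2}\log(1/\eps))$ pairs in
$O(n\log n+n\eps^{-2}\log(1/\eps))$ time. They also give a lower bound of the same order, using gadgets with
$\Theta(\eps^{-4})$ vertices. Their two bounds differ by a large constant factor, and the lower bound does not
apply when $n$ is smaller than a gadget.

\subparagraph{Our result and techniques.}
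We close both gaps. Throughout the paper, $0<\eps\le1/4$ and $n\ge\eps^{-2}$, all hidden constants are absolute, and
\[
\kappa:=\frac{2\pi}{\sqrt3}=3.627\ldots,\qquad \Lambda:=\min\{1/\eps,\ \eps\sqrt n\}.
\]

\begin{theorem}\label{thm:main}
\begin{enumerate}[(i)]
\item Every connected Euclidean-weighted unit-disk graph on $n$ vertices has a $(1/\eps)$-WSPD of size at most
$n\eps^{-2}(\kappa\ln\Lambda+O(1))$. Given the points, it can be constructed deterministically in
$O(n\log n+n\eps^{-2}\log(2\Lambda))$ time.
\item Some connected Euclidean-weighted unit-disk graph on $n$ vertices requires at least
$n\eps^{-2}(\kappa\ln\Lambda-O(1))$ pairs in every $(1/\eps)$-WSPD.
\end{enumerate}
\end{theorem}

The ratio of the bounds tends to $1$ whenever $\Lambda\to\infty$, and their difference is of the order of a
Euclidean WSPD. The assumption on $n$ excludes only the range where a small square grid already needs $\Omega(n^2)$ pairs.

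For the upper bound we start from the \emph{stubs} of~\cite{BGW}. These are disjoint paths of geometrically
decreasing lengths, which serve there to analyse a decomposition built from nets. We build the decomposition from
the stubs themselves. A stub of length $\ell$ can be cut into about $\ell/r$ pieces of diameter~$r$, so the size
becomes a sum of terms $(\eps\cdot\text{distance})^{-2}$ over pairs of points on stubs.

Two further ingredients make this sharp. First, an induced forest of a unit-disk graph has length at most $2/\sqrt3$ per
unit area, up to a boundary term. This is a version of Oler's packing inequality~\cite{Oler} that allows points to be
arbitrarily close. Like Folkman and Graham's proof of that inequality~\cite{FG}, our proof works triangle by triangle.
Second, short stubs attached to a long one force us to cut it into shorter pieces. Adding up these losses directly
would leave an error of order $n\eps^{-2}\log\log(1/\eps)$. However, short stubs also occupy area that long stubs cannot
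use, and we show that this pays for all but $O(n\eps^{-2})$ of the loss. The details are in Section~\ref{sec:upper}.

The lower bound, in Section~\ref{sec:lower}, shares with the antennas of~\cite{BGW} the use of long paths that run side by
side without being adjacent. Our paths are zigzags in a slightly deformed triangular lattice. A sparse system of lines
makes large graph distances nearly Euclidean, a device also found in the road networks of Aldous and Kendall~\cite{AK}.

Section~\ref{sec:time} proves the running time. The planar spanner, weak nets and sparse covers that we use, as well as
our treatment of short distances, follow~\cite{BGW}. These tools lose constant factors in graph distance. This does not
affect the leading term, which we bound using Euclidean distances.

\subparagraph{Partition vs.\ cover WSPD.}
A WSPD is a \emph{partition} WSPD if it covers each pair of points exactly once. All our constructions give partition
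WSPDs, and all our lower bounds allow multiple covering. Hence the two variants have the same leading term.

\subparagraph{Application to minimum-size WSPDs.}
Let $\opt(G,\eps)$ be the smallest size of a $(1/\eps)$-WSPD of~$G$. Minimising the size for a given point set has been
studied in~\cite{Buchin,Fonseca}. For general metrics, the construction of~\cite{HRR} is within a constant factor of the
best WSPD with the stronger separation $33/\eps$. In Section~\ref{sec:opt} we compare a variant of our decomposition
with the optimum at the same separation.

\begin{theorem}\label{thm:opt}
For a connected Euclidean-weighted unit-disk graph $G$ on $n$ given points, one can compute in polynomial time a
partition $(1/\eps)$-WSPD whose size is at most
\[
(1+\delta)\opt(G,\eps)+O(n\eps^{-2}\log(2/\delta))\qquad\text{for all }0<\delta\le1 .
\]
In particular, its size is at most $\opt(G,\eps)+O(n\eps^{-2}\log\log(1/\eps))$.
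\end{theorem}

We do not know whether the factor $\log\log(1/\eps)$ can be removed from Theorem~\ref{thm:opt}.

\section{The upper bound}\label{sec:upper}

Let $G$ be a connected unit-disk graph on a set $V$ of $n$ points. We write $d$ for its metric, and diameters refer to
$d$ unless stated otherwise. Let $t_+:=\max\{t,0\}$.

\subsection{Packing induced paths}

For $s>0$ and $0<\theta<\pi$, define
\[
\varphi(s,\theta):=\begin{cases}(s-1)_+\cos\theta&\text{if } s/(2\sin\theta)\ge1/\sqrt3,\\ 0&\text{otherwise.}\end{cases}
\]
For fixed $s$, the second case occurs on a possibly empty interval symmetric about $\pi/2$. Thus $\varphi(s,\cdot)$ is
non-increasing and $\varphi(s,\pi-\theta)=-\varphi(s,\theta)$. It follows that
\begin{equation}\label{eq:flow}
\varphi(s,\theta)+\varphi(s,\theta')\ge0\qquad\text{whenever }\theta+\theta'\le\pi .
\end{equation}

\begin{lemma}\label{lem:triangle}
Suppose a triangle has area $A$, sides $s_1,s_2,s_3$ with $s_1>1$, and opposite angles $\theta_1,\theta_2,\theta_3$. Then
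\[
\frac4{\sqrt3}A\ \ge\ 1-\sum_i(1-s_i)_++\sum_i\varphi(s_i,\theta_i).
\]
\end{lemma}
\begin{proof}
Let $R=s_i/(2\sin\theta_i)$ be the circumradius. If $R<1/\sqrt3$, the terms $\varphi$ vanish and
$\sin\theta_1>\sqrt3/2$. Hence
\[
\tfrac4{\sqrt3}A\ge s_2s_3\ge\min\{s_2,1\}\min\{s_3,1\}\ge1-(1-s_2)_+-(1-s_3)_+ .
\]

Now let $x:=\sqrt3R\ge1$, and let $\sigma$ be the semiperimeter, so that the inradius is $A/\sigma$. We use the standard
relations $\sum s_i\cos\theta_i=2A/R$, $\sum\cos\theta_i=1+A/(\sigma R)$ and $\sigma\le\frac{3\sqrt3}2R$.
The right-hand side in the lemma is at most
\[
1+\sum_i(s_i-1)\cos\theta_i=\frac AR\Bigl(2-\frac1\sigma\Bigr)\le\frac AR\Bigl(2-\frac2{3x}\Bigr)
\le\frac AR\cdot\frac{4x}3=\frac4{\sqrt3}A .
\]
The last inequality is equivalent to $(2x-1)(x-1)\ge0$.
\end{proof}

\begin{lemma}[Packing]\label{lem:packing}
Let $W$ be a finite point set in a disk of radius $R$. If the unit-disk graph of $W$ is a forest, then its total edge
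length is at most $\kappa R^2+\pi R$.
\end{lemma}
\begin{proof}
If $W$ is collinear, only consecutive points can be adjacent, and the length is at most $2R$. Otherwise take a Delaunay
triangulation of $W$. Let $A$ be its area, $P$ its perimeter and $b$ its number of boundary edges. It has $2|W|-2-b$
triangles. Each has a side longer than~$1$, because the unit-disk graph has no cycle.

Sum Lemma~\ref{lem:triangle} over all triangles. The two angles opposite an interior edge add up to at most~$\pi$, so
by~\eqref{eq:flow} we may drop its two terms $\varphi$. The term $\varphi$ of a boundary edge $e$ is at least $-(|e|-1)_+$.
With $e$ ranging over the edges of the triangulation, we get
\begin{align*}
\tfrac4{\sqrt3}A&\ge 2|W|-2-2\sum_e(1-|e|)_+-\sum_{e\text{ boundary}}\bigl(1-(1-|e|)_++(|e|-1)_+\bigr)\\
&=2\Bigl(|W|-1-\sum_e(1-|e|)_+\Bigr)-P .
\end{align*}
The forest has at most $|W|-1$ edges, each of length at most $1$, and it contains every $e$ with $|e|<1$. Its length is
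therefore at most $|W|-1-\sum_e(1-|e|)_+\le\frac2{\sqrt3}A+\frac12P$. Finally, $A\le\pi R^2$ and $P\le2\pi R$.
\end{proof}

\subsection{Stubs and beads}\label{sec:stubs}

We use the following two facts, in the form in which they are used in~\cite[Section~4.1]{BGW}.

\begin{fact}[see Chan and Skrepetos~\cite{CS}]\label{fact:spanner}
The Delaunay edges of $V$ of length at most $1$ form a plane graph $H$, computable in $O(n\log n)$ time, whose metric
satisfies $d\le d_H\le3d$.
\end{fact}

\begin{fact}[Le and Wulff-Nilsen~\cite{LW}]\label{fact:LW}
There is an integer constant $c\ge1$ such that, given a weighted planar graph $H$ and $R>0$, one can find in linear time
\begin{enumerate}[(a)]
\item a \emph{weak $R$-net}: a set of vertices at pairwise $H$-distance at least $R$, such that every vertex is within
$H$-distance $cR$ of the set;
\item a \emph{sparse cover at radius $R$}: a family of clusters of $H$-diameter at most $cR$, such that every $H$-ball of
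radius $R$ lies in a cluster and every vertex lies in at most $c$ clusters.
\end{enumerate}
\end{fact}

Fix a vertex $v_0$, and let $L$ be the largest integer with $6\cdot2^L\le\max_vd_H(v_0,v)$. Then $\diam V<24\cdot2^L$,
and every vertex has some vertex at $H$-distance at least $3\cdot2^L$. We assume $L\ge0$ until
Section~\ref{sec:decomposition}, where graphs of small diameter are handled separately.

We create stubs in rounds $k=L,L-1,\dots,0$. The rule is that of~\cite{BGW}, modified to give induced paths.
In round $k$, take a weak $(16\cdot2^k)$-net. Select those net vertices whose $H$-distance to all stubs of earlier rounds is
at least $16\cdot2^k$. For each selected vertex $x$, proceed as follows.
\begin{enumerate}
\item Take a shortest path of $H$ that starts at $x$ and has length in $[3\cdot2^k,3\cdot2^k+1)$.
\item Starting at $x$, repeatedly jump to the last vertex of this path that is adjacent in $G$ to the current vertex.
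This gives an induced path of $G$. Its length is at least $2^k$, by Fact~\ref{fact:spanner}.
\item End the induced path at its first vertex of arc length at least $2^k$. The result is a \emph{stub of level $k$}.
\end{enumerate}
For $j=0,\dots,2^k-1$, let $b_j$ be the first vertex of the stub with arc length at least $j$. Its arc length lies in
$[j,j+1)$, so these $2^k$ vertices are distinct. We call them the \emph{beads} of the stub. The level $k(p)$ of a bead $p$
is the level of its stub.

\begin{lemma}[Beads]\label{lem:beads}
There are at most $n$ beads, and the following hold with $c_1:=16c+22$.
\begin{enumerate}[(i)]
\item Beads $b_i,b_j$ of one stub satisfy $d(b_i,b_j)\le|i-j|+1$ and $|i-j|\le 3d(b_i,b_j)+1$.
\item Beads $p,q$ of different stubs satisfy $d(p,q)>2^{\min\{k(p),k(q)\}}$.
\item For $0\le k\le L$, every vertex is within $H$-distance $c_12^k$ of a bead of level at least $k$.
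\item A Euclidean disk of radius $R\ge1$ contains at most $\kappa R^2+O(R)$ beads.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The arc length from $b_i$ to $b_j$ differs from $|i-j|$ by less than $1$. It is at least $d(b_i,b_j)$. It is at most
$d_H(b_i,b_j)$, since it arises by shortcutting a shortest path of $H$.

(ii) A stub of level $k$ stays within $H$-distance $4\cdot2^k$ of its first vertex. By the selection rule, its $H$-distance
to any other stub of level at least $k$ is at least $8\cdot2^k$. The distance in $G$ therefore exceeds~$2^k$.
In particular, different stubs are disjoint and non-adjacent. So there are at most $n$ beads, and the vertices of all stubs
induce a forest.

(iii) Every vertex is within $H$-distance $16c\,2^k$ of the net of round $k$. A net vertex is either a bead of level $k$ or
is within $H$-distance $16\cdot2^k$ of a stub of higher level. Every vertex of a stub is within arc length $2$, and thus
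$H$-distance $6$, of one of its beads.

(iv) Assign to $b_j$ the part of its stub, viewed as a curve, with arc length in $[j,j+1)$. These parts have length $1$ and
do not overlap. The edges carrying the part of $b_j$ have both ends within distance $2$ of $b_j$. Now apply
Lemma~\ref{lem:packing} to the stub vertices in the concentric disk of radius $R+2$.
\end{proof}

The leading term of Theorem~\ref{thm:main} comes from the next estimate.

\begin{lemma}[Summing over bead pairs]\label{lem:sum}
Let $C\ge1$ be a constant. Let $\mathcal R$ be a set of ordered pairs $(p,q)$ of beads, each with a number $\Delta(p,q)$
such that
\[
\max\{|pq|,\ d(p,q)/C,\ 1/\eps\}\le\Delta(p,q)\le C\,2^{k(p)}/\eps .
\]
Then $\sum_{(p,q)\in\mathcal R}\Delta(p,q)^{-2}\le n(2\kappa\ln\Lambda+O(1))$.
\end{lemma}
\begin{proof}
First consider the pairs with $2^{k(p)}\ge4C\Delta(p,q)$. Fix $q$ and a power of two $D\ge1$, and take those $p$ for which
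$D\le\Delta(p,q)<2D$. Any two of them are at distance less than $4CD$, while all have $2^{k(p)}\ge4CD$. By
Lemma~\ref{lem:beads}(ii) they lie on one stub, and by~(i) there are $O(D)$ of them. They contribute $O(1/D)$.
Summing over $D$ and $q$ gives $O(n)$.

For the remaining pairs, fix $p$, and let $m(t)$ count those with $\Delta(p,q)\le t$. Put
\[
a:=\max\{1/\eps,\ 2^{k(p)}/(4C)\},\qquad b:=4C^2\Lambda a .
\]
Then $m(t)=0$ for $t<a$, and $m(t)\le\kappa t^2+O(t)$ by Lemma~\ref{lem:beads}(iv). We also have $m(t)=O(b^2)$ for
all~$t$. Indeed, if $\Lambda=1/\eps$, then $b\ge C2^{k(p)}/\eps$ and so $m(t)\le m(b)$. If $\Lambda=\eps\sqrt n$, then
$b^2\ge n$. The contribution of $p$ is therefore
\[
\int_a^\infty\frac{2m(t)}{t^3}\,dt\le\int_a^b\frac{2\kappa t^2+O(t)}{t^3}\,dt+O(1)=2\kappa\ln\Lambda+O(1).\qedhere
\]
\end{proof}

\subsection{Cells and pieces}

From now on we identify a stub with its sequence of beads. Every vertex other than a bead of level $L$ gets an
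\emph{anchor}. If the vertex is not a bead, its anchor is an $H$-nearest bead. All beads of a stub of level $k<L$ share one
anchor, namely a bead of level greater than $k$ that is $H$-nearest to~$b_0$. By Lemma~\ref{lem:beads}, the distance to the
anchor is at most $c_1$ in the first case and at most $2^k+c_12^{k+1}\le3c_12^k$ in the second.

For $0\le f\le L$, let $\pi_f(v)$ be the first bead of level at least $f$ that we meet when following anchors from~$v$,
possibly $v$ itself. Divide each stub of level at least $f$ into groups of $2^f$ consecutive beads. For each group $Q$, the
set $\pi_f^{-1}(Q)$ is a \emph{cell of level $f$}. We call $Q$ its \emph{spine} and the first bead of $Q$ its \emph{centre}.

The cells of level $f$ partition $V$, and there are at most $n/2^f$ of them. A stub of level less than $f$ lies in a single
cell of level $f$. Since $\pi_{f+1}=\pi_{f+1}\circ\pi_f$, each cell of level $f+1$ is a union of at least two cells of
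level~$f$, its \emph{children}.

For a cell $Z$ of level $f$, let $h(Z)$ be the number of beads of a largest stub of level less than $f$ in $Z$, or $1$ if
there is no such stub. Thus $1\le h(Z)\le2^f$. Levels increase along a chain of anchors. With $c_2:=6c_1$, every $v\in Z$
therefore satisfies
\begin{equation}\label{eq:hair}
d(v,\pi_f(v))\le c_1+3c_1(1+2+4+\dots+h(Z))\le c_2h(Z).
\end{equation}
In particular, $Z$ lies within distance $2c_22^f$ of its centre.

For $X\subseteq V$, let $\mu(X)$ be the number of beads in $X$, let $\mu_f(X)$ be the number of those of level at least~$f$,
and let $s_f(X)$ be the number of stubs of level at least $f$ contained in $X$. When $f$ is fixed, sums over $Z\subseteq X$
range over cells of level~$f$. Put $c_3:=9c_2$.

\begin{lemma}[Cutting]\label{lem:cut}
Let $X$ be a cell of level at least $f$, and let $r\ge8c_22^f$. Then $X$ has a partition into $\nu$ \emph{pieces}, each of
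diameter at most $r$ and with at most $r$ beads of level at least $f$, where
\[
r\nu\le\mu_f(X)+c_3\sum_{Z\subseteq X}h(Z)+r\bigl(1+s_f(X)\bigr).
\]
\end{lemma}
\begin{proof}
The beads of level at least $f$ in $X$ form at most $1+s_f(X)$ \emph{runs}: the spine of $X$, and some entire stubs. We process
each run in order. Inspect the next $\lfloor r\rfloor$ unused beads, or all of them if fewer remain. Let $h$ be the largest
value $h(Z)$ among the cells of level $f$ that contain an inspected bead. Let $Q$ consist of the next
$\lfloor r\rfloor-2c_2h$ beads, or all of them if fewer remain, and make $\pi_f^{-1}(Q)$ a piece. By~\eqref{eq:hair} and
Lemma~\ref{lem:beads}(i), its diameter is at most $|Q|+2c_2h\le r$.

Except in the last step of a run, we have $|Q|\ge r-3c_2h\ge r/2$. The steps that inspect a given cell start within an
interval of length less than $r+2^f<3r/2$, so there are at most three of them. Sum the inequality $r\le|Q|+3c_2h$ over all
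steps that do not end a run, and add $r$ for each run.
\end{proof}

The sum of $h(Z)$ over all cells is too large for our error term, so we split it. Let $c_4:=2c_3+c_3^2$. A cell $Z$ of level
$f$ is \emph{light} if $\mu(Z)-2^f\le c_4h(Z)$. In other words, it has at most $c_4h(Z)$ beads outside its spine. If $Z$ is not
light, then $h(Z)\le2^f$ gives
\begin{equation}\label{eq:heavy}
\bigl(2^f+c_3h(Z)\bigr)^2\le 2^f\bigl(2^f+c_4h(Z)\bigr)\le2^f\mu(Z).
\end{equation}
The light cells are handled by a packing argument of Carleson type.

\begin{lemma}[Light cells]\label{lem:light}
The sum of $h(Z)$ over the light cells of all levels is $O(n)$.
\end{lemma}
\begin{proof}
There are at most $2n$ cells, so those with $h(Z)=1$ contribute at most $2n$. In each other cell $Z$, choose a stub $P(Z)$
with $h(Z)$ beads. For $t\ge1$, let $\mathcal Z_t$ consist of those light cells $Z$ whose level exceeds that of $P(Z)$ by
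exactly~$t$. The map $Z\mapsto P(Z)$ is injective on $\mathcal Z_t$.

Let $Z^*\in\mathcal Z_t$ have level $f$. For every $Z\in\mathcal Z_t$ contained in $Z^*$, the stub $P(Z)$ lies in $Z^*$ and
has level less than $f$. The total of $h(Z)$ over these cells is thus at most
\[
\mu(Z^*)-2^f\le c_4h(Z^*)=c_42^{f-t}\le c_42^{-t}\mu(Z^*).
\]
The inclusion-maximal cells of $\mathcal Z_t$ are disjoint, so $\mathcal Z_t$ contributes at most $c_42^{-t}n$.
Summing over $t$ proves the lemma.
\end{proof}

\subsection{The decomposition}\label{sec:decomposition}

We first build a coarse decomposition, with separation of order $1/\sqrt\eps$, and then cut its sets into pieces. Let
\[
g:=\lfloor\tfrac12\log_2(1/\eps)\rfloor,\qquad D_f:=32c_22^f/\eps ,
\]
so that $\sqrt\eps\le2^{-g}<2\sqrt\eps$. A \emph{block at stage $f$} is a cell of level $f+g$. It lies within distance
$2c_22^{f+g}\le\sqrt\eps D_f/16$ of its centre.

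\subparagraph{Candidates.}
We go through the stages $f=L-g,\dots,0$, using at stage $f$ a sparse cover at radius $3D_f$. The \emph{candidates} at stage
$L-g$ are all unordered pairs $\{X,Y\}$ of blocks, with $X=Y$ allowed. Let $\{X,Y\}$ be a candidate at stage $f$, with centres
$x$ and $y$.
\begin{itemize}
\item If no cluster contains both $x$ and $y$, then $d(x,y)>D_f$. We call the candidate \emph{resolved} and put
$\Delta:=\max\{D_f,|xy|\}$.
\item Otherwise $d(x,y)\le3cD_f$. If $f>0$, all unordered pairs consisting of a child of $X$ and a child of $Y$ become
candidates at stage $f-1$. If $f=0$, we call the candidate \emph{left over}.
\end{itemize}
If $L<g$, there are no stages. We then treat $V$ as the only block and $\{V,V\}$ as left over.

Every two distinct vertices are covered by exactly one resolved or left-over candidate. Every candidate at stage $f$ satisfies
\begin{equation}\label{eq:near}
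\diam(X\cup Y)=O(D_f).
\end{equation}
At the first stage this follows from $\diam V<24\cdot2^L$. At later stages it holds because the parent candidate was not
resolved. The blocks $Y$ that form a candidate with a fixed block $X$ at stage $f$ are disjoint, so
\eqref{eq:near} and Lemma~\ref{lem:beads}(iv) give
\begin{equation}\label{eq:partners}
\sum_Y\mu(Y)=O(4^f\eps^{-2}).
\end{equation}

\subparagraph{Long pairs.}
Let $\{X,Y\}$ be resolved at stage $f$. Then $D_f\le\Delta\le d(x,y)=O(D_f)$ and $d(X,Y)\ge(1-\sqrt\eps)\Delta$. Let $r$ be the
largest multiple of $2^{f-g}$ that does not exceed $(1-\sqrt\eps)\eps\Delta$. Then
\begin{equation}\label{eq:r}
16c_22^f\le r=O(2^f),\qquad r\le\eps\,d(X,Y),\qquad \eps\Delta\le(1+O(\sqrt\eps))\,r .
\end{equation}
Cut $X$ and $Y$ by Lemma~\ref{lem:cut}, with these values of $f$ and $r$, into $\nu_X$ and $\nu_Y$ pieces. Output all
$\nu_X\nu_Y$ pairs consisting of a piece of $X$ and a piece of $Y$. These \emph{long pairs} are well separated, and their
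products partition $X\times Y$.

\subparagraph{Short pairs.}
This step is as in~\cite[Section~5]{BGW}. There is a constant $c_5\ge1$ such that two vertices covered by a left-over candidate
are at distance at most $c_5/\eps$. This also holds when $L<g$. Take a Euclidean partition $(2c_5/\eps)$-WSPD of $V$ of size
$O(n\eps^{-2})$~\cite{CK}. Keep a pair $(A,B)$ if the bounding boxes of $A$ and $B$ have diagonals of length at most $1$. The
sets of a kept pair are cliques of $G$, so the pair is well separated in $G$. A pair that covers two vertices at distance at
most $c_5/\eps$ has Euclidean diameters at most $1/2$, so it is kept.

For each kept pair $(A,B)$ and all blocks $X,Y$ such that $\{X,Y\}$ is left over, output $(A\cap X,B\cap Y)$ if both sets are
non-empty. These \emph{short pairs} cover each remaining pair of vertices exactly once, and no other pair. If $L\ge g$, then
$\pi_0(A)$ lies in a disk of radius $c_1+1$ and so consists of $O(1)$ beads. Hence $A$ meets $O(1)$ blocks, and so does $B$.
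There are therefore $O(n\eps^{-2})$ short pairs.

Together, the long and short pairs form a partition $(1/\eps)$-WSPD of $G$.

\subsection{Proof of the size bound in Theorem~\ref{thm:main}(i)}\label{sec:size}

It remains to count the long pairs. For a block $X$ at stage $f$, define
\[
e_f(X):=2^fs_f(X)+\sum_{Z\subseteq X\text{ light}}h(Z).
\]
Since $\mu_f(X)=\sum_{Z\subseteq X}2^f$, we have $e_f(X)\le2\mu_f(X)$. A stub of level $k$ contributes less than $2^{k+1}$ to the
terms $2^fs_f(X)$, over all stages and blocks. With Lemma~\ref{lem:light}, this gives
\begin{equation}\label{eq:excess}
\sum_f\sum_Xe_f(X)=O(n).
\end{equation}

Let $\{X,Y\}$ be resolved at stage $f$. By Lemma~\ref{lem:cut}, Inequality~\eqref{eq:heavy} and Cauchy--Schwarz,
\[
r\nu_X\le\sum_{Z\subseteq X}\sqrt{2^f\mu(Z)}+r+O(e_f(X))\le\sqrt{\mu_f(X)\mu(X)}+r+O(e_f(X)).
\]
The spine of $X$ has $2^{f+g}$ beads, so $r=O(\sqrt\eps\,\mu_f(X))$. The same bounds hold for $Y$. Multiplying them, and
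using~\eqref{eq:r} and the AM--GM inequality, we obtain
\begin{equation}\label{eq:product}
\nu_X\nu_Y\le(1+O(\sqrt\eps))\,\frac{\mu_f(X)\mu(Y)+\mu(X)\mu_f(Y)}{2\eps^2\Delta^2}
+O\Bigl(\frac{e_f(X)\mu(Y)+\mu(X)e_f(Y)}{4^f}\Bigr).
\end{equation}
By~\eqref{eq:partners} and~\eqref{eq:excess}, the last term sums to $O(n\eps^{-2})$ over all resolved candidates.

The numerator of the first term counts the ordered pairs $(p,q)$ of beads that are covered by $\{X,Y\}$ and have $k(p)\ge f$.
No ordered pair is counted by two resolved candidates. Give each such pair the value $\Delta(p,q):=(1+\sqrt\eps)\Delta$. Then
\[
|pq|\le|xy|+\sqrt\eps D_f/8\le\Delta(p,q),\qquad d(p,q)=O(D_f),\qquad 1/\eps\le D_f\le\Delta(p,q)=O(2^f/\eps).
\]
Lemma~\ref{lem:sum} therefore applies, and the first terms in~\eqref{eq:product} sum to at most
\[
\frac{1+O(\sqrt\eps)}{2\eps^2}\cdot n\,(2\kappa\ln\Lambda+O(1))=n\eps^{-2}(\kappa\ln\Lambda+O(1)).
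\]
Here we used $\sqrt\eps\ln\Lambda=O(1)$. This proves the size bound.\qed

\section{The lower bound}\label{sec:lower}

We count pairs by means of weights.

\begin{observation}\label{obs:weights}
Give non-negative weights to the pairs of vertices. If every $(1/\eps)$-well-separated pair covers total weight at most $1$,
then the size of every $(1/\eps)$-WSPD is at least the sum of all weights.
\end{observation}

We may assume that $\Lambda$ exceeds any given constant, since otherwise Theorem~\ref{thm:main}(ii) is trivial. In particular,
$\eps$ is small. Put $\ell:=1/\eps$.

\subsection{Zigzags and highways}

Let $\alpha:=(1+\eps)/2$ and $\beta:=\sqrt{1-\alpha^2}<\sqrt3/2$. For integers $a,b$, define
\[
z_{a,b}:=\bigl(a\alpha,\ b\sqrt3+(a\bmod2)\beta\bigr).
\]
The points $z_{a,b}$ and $z_{a+1,b}$ are at distance exactly $1$. All other distances exceed $1$, because $2\alpha>1$,
$\sqrt3>1$ and $\sqrt3-\beta>\beta$. So these points induce disjoint paths with unit edges, which we call \emph{zigzags}. They
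form two translates of a lattice with a $2\alpha\times\sqrt3$ fundamental rectangle. A disk of radius $D\ge1$ therefore
contains $\pi\rho D^2+O(D)$ of them, where
\[
\rho:=\frac1{\alpha\sqrt3},\qquad \pi\rho=\frac{\kappa}{1+\eps}.
\]

Define $S$ by $\rho S^2=(1-K\eps)n$, for a constant $K$ chosen below. As $\eps$ is small, we have $S=\Theta(\sqrt n)$ and
$\ell\le\Lambda\ell/2\le\sqrt n/2\le S$. Let $W$ consist of the points $z_{a,b}$ with $0\le a\le S/\alpha$ and
$0\le b\le S/\sqrt3$. Then $|W|=\rho S^2+O(S)$, and $W$ contains every $z_{a,b}$ in the square $[0,S]^2$.

For every integer $j\ge0$ with $4^j\ell\le S$, consider the $2^{j+1}$ directions whose angles are multiples of $\pi/2^{j+1}$.
In each of them, take all lines whose distance from the origin is a multiple of $4^j\ell$, and clip these lines to
$[-10S,10S]^2$. The resulting segments are the \emph{highways of order $j$}. Those of order $0$ form a square grid with
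spacing~$\ell$. We also count the four sides of $[-10S,10S]^2$ as highways. The number of highways is
\[
O\Bigl(\sum_j2^j\cdot\frac S{4^j\ell}\Bigr)=O(\eps S).
\]

Place vertices at the ends and crossings of the highways, and further vertices along them so that consecutive ones are at
distance at most $1$. This takes $O(\eps S^2)=O(\eps n)$ vertices, with a constant independent of $K$. Since also $S=O(\eps n)$,
we can choose $K$ so that these vertices and $W$ number at most $n$ together. Add more vertices on the highways until there are
exactly $n$, and let $G$ be the unit-disk graph.

The highways are connected through the four sides. From any vertex of $W$, a walk of $O(\ell)$ steps to the left along its
zigzag comes within distance $1/2$ of a vertical grid line, and so reaches a neighbour of a vertex on that line. Hence $G$ is
connected.

\begin{lemma}\label{lem:stretch}
There is a constant $C$ with the following property. If $p,q\in W$ and $u:=\eps|pq|$ lies in $[1,\Lambda/2]$, then
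$\eps\,d(p,q)\le r(u):=u+Cu^{2/3}$.
\end{lemma}
\begin{proof}
Choose $j$ with $8^j\le u<8^{j+1}$. Then $4^j\ell\le|pq|\le S$. Some highway of order $j$ passes within $4^j\ell$ of $p$ and
makes an angle of at most $2^{-j}$ with $pq$. Its line passes within $4^j\ell+2^{-j}|pq|=O(u^{2/3}\ell)$ of both $p$ and~$q$.
The projections of $p$ and $q$ onto this line lie in $[-4S,4S]^2$. Within distance $2\ell$ of these projections, the highway
crosses the grid at vertices $p'$ and $q'$.

We have $d(p',q')=|p'q'|\le|pq|+4\ell$. From $p$ we reach the grid in $O(\ell)$ steps, and then reach $p'$ along the grid, so
$d(p,p')=O(u^{2/3}\ell)$. The same bound holds for $d(q,q')$.
\end{proof}

\subsection{Proof of part (ii) of Theorem~\ref{thm:main}}

Call $\{p,q\}\subseteq W$ \emph{eligible} if $u=\eps|pq|\in[1,\Lambda/2]$. Call it \emph{good} if, in addition, both points are at
Euclidean distance more than $2r(u)$ from every highway. A good pair gets weight $(r(u)+1)^{-2}$, and all other pairs get
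weight~$0$.

Let $(A,B)$ be well separated. Among the good pairs that it covers, if there are any, let $p\in A$ and $q\in B$ have the
smallest~$u$. By Lemma~\ref{lem:stretch}, $\diam A\le r(u)$. A shortest path between two vertices of $A$ thus stays within
distance $2r(u)$ of $p$ and avoids the highways. It follows that $A$ lies on a subpath of one zigzag with at most $r(u)$ edges.
So $|A|\le r(u)+1$, and likewise $|B|\le r(u)+1$. Since $\{p,q\}$ is the heaviest pair covered by $(A,B)$,
Observation~\ref{obs:weights} applies.

We first estimate the sum of $u^{-2}$ over all eligible pairs. Let $p\in W$ lie inside $[0,S]^2$, at distance $t\ge1$ from its
boundary. Put $T:=\min\{t,\Lambda\ell/2\}\ge(t/S)\Lambda\ell/2$. Partial summation gives
\[
\sum_{q\in W,\ \ell\le|pq|\le T}|pq|^{-2}\ \ge\ 2\pi\rho\ln(T/\ell)-O(1)\ \ge\ 2\pi\rho\bigl(\ln\Lambda-\ln(S/t)\bigr)-O(1),
\]
which is trivially true if $T<\ell$. There are $(1-O(\eps))n$ such points $p$. For $\tau\ge1$, only $O(S\tau)$ of them have
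$t\le\tau$, so their values $\ln(S/t)$ sum to $O(n)$. Each unordered pair is counted at most twice, and $\eps\ln\Lambda=O(1)$.
Hence
\[
\sum_{\text{eligible}}u^{-2}\ \ge\ n\eps^{-2}(\kappa\ln\Lambda-O(1)).
\]

We now compare this sum with the total weight. Fix a power of two $U\in[1,\Lambda]$, and consider the eligible pairs with
$U\le u<2U$. Each vertex is in $O(U^2\eps^{-2})$ of them. Replacing $u^{-2}$ by $(r(u)+1)^{-2}$ loses $O(U^{-7/3})$ per pair, and
thus $O(n\eps^{-2}U^{-1/3})$ in total. A pair that is not good has a vertex within distance $O(U)$ of a highway. There are
$O(\eps S\cdot SU)=O(\eps Un)$ such vertices in $W$, so discarding these pairs loses $O(n\eps^{-2}\cdot\eps U)$.

Since $\Lambda\le1/\eps$, both losses sum to $O(n\eps^{-2})$ over all $U$. The total weight is therefore at least
$n\eps^{-2}(\kappa\ln\Lambda-O(1))$.\qed

\section{Construction algorithm}\label{sec:time}

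We now implement Section~\ref{sec:upper} on a real RAM with square roots. As usual, the sets of the WSPD are represented
implicitly. We need one more tool.

\begin{fact}[Tazari and M\"uller-Hannemann~\cite{TM}]\label{fact:sssp}
In any fixed proper minor-closed class of graphs, single-source shortest paths for non-negative weights can be computed in
linear time.
\end{fact}

Adding one vertex to the planar graph $H$ creates no $K_6$-minor. We can therefore compute a shortest-path forest of $H$ from
any set of sources in $O(n)$ time.

\begin{proof}[Proof of the running time in Theorem~\ref{thm:main}(i)]
Note that $L=O(\log n)$.
\begin{description}
\item[Stubs.] In each round, Fact~\ref{fact:LW} gives the net, and a shortest-path forest from the earlier stubs identifies the
selected vertices. A second forest, grown from the selected vertices, gives their paths. Indeed, these vertices are at least
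$16\cdot2^k$ apart in $H$, so each tree contains the ball of radius $4\cdot2^k$ around its root. To make a jump, it suffices by
Fact~\ref{fact:spanner} to scan the next three units of length of the path. Two consecutive jumps advance by more than one
unit, so each vertex is scanned $O(1)$ times. A round thus takes $O(n)$ time.

\item[Cells.] One further forest per level gives the anchors. For each $f$, we compute in $O(n)$ time the map $\pi_f$, the cells
and their children, the values $h(Z)$, the list of runs of each block, and the sparse cover. The total time so far is
$O(n\log n)$.

\item[Candidates.] A candidate is tested in constant time, because each centre is in at most $c$ clusters. Every resolved
candidate produces a long pair, and by~\eqref{eq:partners} only $O(n\eps^{-2})$ candidates are left over. Every other candidate
generates at least two new ones. The number of candidates is therefore $O(n\eps^{-2}\log(2\Lambda))$.

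\item[Long pairs.] For a resolved candidate, we find $r$ by trying $O(2^g)$ multiples of $2^{f-g}$. This takes $O(\nu_X)$ time,
since $r\nu_X\ge\mu_f(X)\ge2^{f+g}$. Each step in Lemma~\ref{lem:cut} inspects $O(1)$ consecutive cells along a stub, and so takes
constant time. A piece is stored as a stage, a stub and two bead indices. The candidate thus costs $O(\nu_X\nu_Y)$ time.

\item[Short pairs.] The Euclidean WSPD takes $O(n\log n+n\eps^{-2})$ time, and its sets are nodes of a tree of size
$O(n)$~\cite{CK}. Working bottom-up, we list the $O(1)$ blocks that meet each node whose bounding box has diagonal at most~$1$.
Each kept pair then gives $O(1)$ pairs of blocks. We match all of these against the left-over candidates by radix sort, in
$O(n\eps^{-2})$ time. A set $A\cap X$ is stored as a node and a block.
\end{description}
The total is $O(n\log n+n\eps^{-2}\log(2\Lambda))$.
\end{proof}

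\section{Minimum-size WSPDs}\label{sec:opt}

To prove Theorem~\ref{thm:opt}, we run the construction with exact distances, which takes polynomial time. We use $G$ in place
of $H$ and choose the nets greedily. We resolve a candidate precisely when $d(x,y)>D_f$, and we then put $\Delta:=d(x,y)$.
All estimates of Section~\ref{sec:upper} remain valid, since we still have $\max\{D_f,|xy|\}\le\Delta\le d(x,y)$. The stubs are now
shortest paths of $G$, so beads of one stub satisfy
\begin{equation}\label{eq:geodesic}
|i-j|\le d(b_i,b_j)+1 .
\end{equation}

Give a pair of distinct beads $p,q$ the weight $(\eps\,d(p,q)+2)^{-2}$ if $2^{\min\{k(p),k(q)\}}\ge\eps\,d(p,q)$. All other pairs of
vertices get weight~$0$.

\begin{lemma}\label{lem:dual}
The total weight is at most $\opt(G,\eps)$.
\end{lemma}
\begin{proof}
Let $(A,B)$ be a well-separated pair that covers some pairs of positive weight, and let $D$ be the least distance among these.
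Every bead $p\in A$ that occurs in one of them has $2^{k(p)}\ge\eps D\ge\diam A$. By Lemma~\ref{lem:beads}(ii), these beads lie on
one stub. By~\eqref{eq:geodesic}, there are at most $\eps D+2$ of them. The same holds for $B$, so
Observation~\ref{obs:weights} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Fix $0<\gamma\le1$, which is used only in the analysis. For a block $X$ at stage $f$, let
\[
e'_f(X):=2^fs_f(X)+2^{-f}\mu_f(X)+\sum_{Z\subseteq X:\ h(Z)>\gamma2^f}h(Z)\ \le\ 3\mu_f(X).
\]
Over all stages and blocks, the first two terms and the cells with $h(Z)=1$ contribute $O(n)$. A stub can be the stub $P(Z)$ of a
cell with $h(Z)>\gamma2^f$ for at most $\log_2(1/\gamma)$ values of $f$. Hence
$\sum_f\sum_Xe'_f(X)=O(n\log(2/\gamma))$.

Let $\{X,Y\}$ be resolved at stage $f$, and let $w(X,Y)$ be the weight that it covers. By~\eqref{eq:r}, all $p\in X$ and $q\in Y$
satisfy $\eps\,d(p,q)\le(1+O(\sqrt\eps))r\le2^{f+j}$, for an absolute integer constant $j$. Therefore
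\[
w(X,Y)\ge\bigl(1-O(\sqrt\eps+2^{-f})\bigr)\,\mu_{f+j}(X)\mu_{f+j}(Y)/r^2 .
\]
Each run of level less than $f+j$ has fewer than $2^{f+j}$ beads, so $\mu_f(X)\le\mu_{f+j}(X)+2^{f+j}(1+s_f(X))$. Recall that
$2^f=O(\sqrt\eps\,\mu_f(X))$. Lemma~\ref{lem:cut} now gives
\[
r\nu_X\le\mu_{f+j}(X)+O\bigl((\gamma+\sqrt\eps)\mu_f(X)+e'_f(X)\bigr).
\]
Multiply this by the same bound for $Y$, and use $\mu_f(X)\le r\nu_X$ and $\mu_f(Y)\le r\nu_Y$. We obtain
\[
\nu_X\nu_Y\le w(X,Y)+O(\gamma+\sqrt\eps)\,\nu_X\nu_Y+O\Bigl(\frac{e'_f(X)\mu(Y)+\mu(X)e'_f(Y)}{4^f}\Bigr).
\]
Let $M$ be the number of long pairs. By Section~\ref{sec:size}, $\sqrt\eps M=O(n\eps^{-2})$. Summing over the resolved candidates,
and using Lemma~\ref{lem:dual} and~\eqref{eq:partners}, gives
\[
(1-O(\gamma))\,M\le\opt(G,\eps)+O(n\eps^{-2}\log(2/\gamma)).
\]
Take $\gamma$ to be a sufficiently small constant multiple of $\delta$, and add the $O(n\eps^{-2})$ short pairs. This proves the
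first bound. For the second, take $\delta=1/\log_2(1/\eps)$, so that $\delta\opt(G,\eps)=O(n\eps^{-2})$ by
Theorem~\ref{thm:main}(i).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} D.~J. Aldous and W.~S. Kendall. Short-length routes in low-cost networks via Poisson line patterns.
\emph{Adv. Appl. Probab.}, 40:1--21, 2008.
\bibitem{BGW} M.~de Berg, J.~Gudmundsson, and S.~Wong. A well-separated pair decomposition of linear size for unit-disk graphs.
arXiv:2611.24295, 2026.
\bibitem{Buchin} K.~Buchin, J.~Conradi, S.~Har-Peled, A.~Kalb, A.~Lahiri, L.~Pl\"atz, C.~Rehs, and S.~Wong.
On small pair decompositions for point sets. arXiv:2601.22728, 2026.
\bibitem{CK} P.~B. Callahan and S.~R. Kosaraju. A decomposition of multidimensional point sets with applications to
$k$-nearest-neighbors and $n$-body potential fields. \emph{J. ACM}, 42:67--90, 1995.
\bibitem{CS} T.~M. Chan and D.~Skrepetos. Approximate shortest paths and distance oracles in weighted unit-disk graphs.
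\emph{J. Comput. Geom.}, 10(2):3--20, 2019.
\bibitem{FG} J.~H. Folkman and R.~L. Graham. A packing inequality for compact convex subsets of the plane.
\emph{Canad. Math. Bull.}, 12:745--752, 1969.
\bibitem{Fonseca} G.~D. da Fonseca. A bicriteria approximation scheme for the minimum well-separated pair decomposition.
arXiv:2610.13650, 2026.
\bibitem{Gao} J.~Gao. A linear-size well-separated pair decomposition for unit disk graphs. arXiv:2611.22049, 2026.
\bibitem{GZ} J.~Gao and L.~Zhang. Well-separated pair decomposition for the unit-disk graph metric and its applications.
\emph{SIAM J. Comput.}, 35:151--169, 2005.
\bibitem{HRR} S.~Har-Peled, B.~Raichel, and E.~W. Robson. Well-separated pairs decomposition revisited. arXiv:2509.05997, 2025.
\bibitem{LW} H.~Le and C.~Wulff-Nilsen. Optimal approximate distance oracle for planar graphs. In \emph{Proc. FOCS}, 2021.
arXiv:2111.03560.
\bibitem{Oler} N.~Oler. An inequality in the geometry of numbers. \emph{Acta Math.}, 105:19--48, 1961.
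\bibitem{TM} S.~Tazari and M.~M\"uller-Hannemann. Shortest paths in linear time on minor-closed graph classes, with an
application to Steiner tree approximation. \emph{Discrete Appl. Math.}, 157:673--684, 2009.
\end{thebibliography}

\end{document}
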